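# Short proofs of incompleteness for completely additive modal algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holliday and Litak proved that some normal modal logics are not determined by completely additive modal algebras. Their proof passes through a first-order reformulation of complete additivity. We show that their main theorem follows directly from the definition of complete additivity, because in every modal algebra the elements $\Box(\Box x\to x)\to x$ have meet $\bot$. We also give a short proof of the strongest form of their result, the Blok Dichotomy for completely additive algebras. It uses one construction in place of four and does not use Blok's theorem on the finite model property.

## 1. Introduction

A *logic* is a normal modal logic, unimodal unless stated otherwise. An *operator* on a Boolean algebra is a map $\Diamond$ that preserves finite joins, and its dual is $\Box=\neg\Diamond\neg$. The operator is *completely additive* if it preserves all joins that exist, or equivalently if $\Box$ preserves all meets that exist.

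A *$\mathcal V$-algebra* is a Boolean algebra with completely additive operators. A logic $L$ is *$\mathcal V$-incomplete* if some formula outside $L$ is valid in every $\mathcal V$-algebra that validates $L$.

### Known results

Van Benthem [2] proved the Kripke incompleteness of the logic $\mathsf{vB}$ axiomatized by
$$\Box\Diamond\top\to\Box(\Box(\Box p\to p)\to p).$$
Japaridze proved the same for the bimodal provability logic $\mathsf{GLB}$ (see [5]). Litak [11, 12] asked whether $\mathcal V$-incomplete logics exist. Venema [15] asked whether a consistent polymodal logic can have no nontrivial $\mathcal V$-algebra at all. Holliday and Litak [9] answered both questions with the following theorem and its applications.

**Theorem A** ([9, Theorem 5.1]). *Let $\langle0\rangle$ and $\langle1\rangle$ be operators on a Boolean algebra $A$, with $\langle1\rangle$ completely additive, and let $a\in A$. If*
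$$a\le[1]\big([0]([0]x\to x)\to x\big)\quad\text{for all }x\in A,$$
*then $a\le[1]\bot$.*

Following Cresswell [7], let $\mathsf{ID}$ be the logic of van Benthem's general frame, which is recalled in Section 3.

**Theorem B** ([9, Theorems 5.2–5.4]).

1. *$\mathsf{vB}\subseteq\mathsf{ID}$, and every logic between them is $\mathcal V$-incomplete.*
2. *The bimodal logic axiomatized by the $\mathsf{vB}$-axiom and $\langle e\rangle(\Box\Diamond\top\wedge\Diamond\top)$ is consistent, but no nontrivial $\mathcal V$-algebra validates it.*
3. *$\mathsf{GLB}$ is $\mathcal V$-incomplete.*

They also extended Blok's dichotomy [4] from Kripke frames to $\mathcal V$-algebras. A pair of logics $(L_1,L_2)$ is a *splitting pair* if $L_2\not\subseteq L_1$ and every logic $M$ satisfies $M\subseteq L_1$ or $L_2\subseteq M$. In that case $L_2$ is a *splitting*. A *join-splitting* is a join of splittings. The *degree of $\mathcal V$-incompleteness* of $L$ is the number of logics valid in exactly the same $\mathcal V$-algebras as $L$.

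**Theorem C** ([4]; [9, Theorem 7.5]). *The degree of $\mathcal V$-incompleteness of a consistent logic is $1$ if the logic is a join-splitting, and $2^{\aleph_0}$ otherwise.*

The proofs in [9] are the simplest I know of. The topic is revisited in terms of possibility frames in [8, §5.3.7].

### What is new

The theorems are known. The contribution is their proofs.

**Theorems A and B.** The proof in [9] first derives from complete additivity the condition
$$a\wedge\Diamond b\ne\bot\ \Longrightarrow\ \exists c\,\big(\bot<c\le b\ \ \&\ \ \forall d\,(\bot<d\le c\Rightarrow a\wedge\Diamond d\ne\bot)\big),$$
and then obtains a contradiction from a witness $c$. We remove this condition and its derivation entirely. The short calculation in Lemma 1 is the dual of one made in the proof of [9, Theorem 5.1]. The new observation is that it computes a meet, to which complete additivity applies directly.

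**Theorem C.** Like [9], we follow the plan of Chagrov and Zakharyaschev [6, §10.5] and attach a version of van Benthem's frame to a countermodel. The proof in [9] invokes Blok's theorem that join-splittings have the finite model property (reproved in [3, 14]) and unwinds a cycle in a minimal finite countermodel. It treats four families of frames: one for each of the two maximal consistent logics, and two for the general case.

We use one family. The new device is that a failing theorem of $L$ itself defines the modalities needed for Theorem A. This makes the case distinction unnecessary. Nothing from [4] or [9] is assumed.

## 2. Proof of Theorem A

**Lemma 1.** *Let $\Box$ be a monotone map on a Boolean algebra $A$ with $\Box\top=\top$, and put $t(x)=\Box(\Box x\to x)\to x$. Then $\bigwedge_{x\in A}t(x)=\bot$.*

*Proof.* Let $c$ be a lower bound and put $x=\neg c$. By Boolean algebra, $\neg x\le t(x)$ says that
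$$\Box(\Box x\to x)\le x.$$
Since $x\le\Box x\to x$, monotonicity gives $\Box x\le x$. Thus $\Box x\to x=\top$, and the displayed inequality becomes $\top\le x$. So $c=\bot$. ∎

*Proof of Theorem A.* Apply Lemma 1 to $[0]$. Since $[1]$ preserves existing meets,
$$a\ \le\ \bigwedge_{x}[1]\,t(x)\ =\ [1]\bigwedge_x t(x)\ =\ [1]\bot.\qquad∎$$

## 3. Proof of Theorem B

We use the following observation here and in Section 4.

**Lemma 2.** *In the Kripke frame on $\mathbb N$ in which $n$ sees exactly the numbers $m<n$, each set $t(X)$ omits at most one number.*

*Proof.* Suppose $n\notin t(X)$, so $n\notin X$ and $n\in\Box(\Box X\to X)$. The least number outside $X$ is not in $\Box X\to X$, so $n$ does not see it. Hence $n$ is that least number. ∎

**Part 1.** Apply Theorem A with $[0]=[1]=\Box$ and $a=\Box\Diamond\top$. It shows that every $\mathcal V$-algebra validating $\mathsf{vB}$ validates $\Box\Diamond\top\to\Box\bot$. It remains to repeat van Benthem's check that this formula is not in $\mathsf{ID}$ and that $\mathsf{vB}\subseteq\mathsf{ID}$.

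His frame adds two points to the frame of Lemma 2. The point $\infty$ sees itself and all numbers, and the point $\infty+1$ sees only $\infty$. The admissible sets are the finite sets omitting $\infty$ and their complements. They are closed under $\Diamond$, since for admissible $X$ the set $\Diamond X$ is either empty or cofinite and contains $\infty$.

The formula $\Box\Diamond\top\to\Box\bot$ fails at $\infty+1$. The antecedent of the $\mathsf{vB}$-axiom holds only at $0$ and $\infty+1$. Its consequent $\Box t(X)$ holds vacuously at $0$. It also holds at $\infty+1$, because the admissible set $t(X)$ is infinite by Lemma 2 and therefore contains $\infty$.

**Part 2.** Interpreting $\langle e\rangle$ by the universal relation on van Benthem's frame shows that the logic is consistent. In a $\mathcal V$-algebra validating it, Part 1 gives $\Box\Diamond\top\wedge\Diamond\top=\bot$. Hence $\top=\langle e\rangle\bot=\bot$.

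**Part 3.** The axioms of $\mathsf{GLB}$ are
$$[i]([i]p\to p)\to[i]p\quad(i=0,1),\qquad[0]p\to[1]p,\qquad\langle0\rangle p\to[1]\langle0\rangle p.$$
The last two give $[0]x\le[1]x$ and $\neg[0]x\le[1]\neg[0]x$, so $[1]([0]x\to x)=\top$. Löb's axiom gives
$$[0]x\to x\ \le\ [0]([0]x\to x)\to x.$$
By Theorem A with $a=\top$, every $\mathcal V$-algebra validating $\mathsf{GLB}$ validates $[1]\bot$.

The standard ordinal model (cf. [1]) shows that $[1]\bot\notin\mathsf{GLB}$. For $X\subseteq\omega+1$, let $\langle0\rangle X$ consist of the points greater than some member of $X$. Let $\langle1\rangle X$ be $\{\omega\}$ if $X$ is infinite, and empty otherwise.

Löb's axiom holds for $[0]$ by well-ordering, and for $[1]$ because $\langle1\rangle X=\langle1\rangle(X\setminus\langle1\rangle X)$. The other two axioms hold because $\langle1\rangle X\subseteq\langle0\rangle X$ and because $\langle0\rangle X$ is empty or cofinite. Finally, $[1]\bot$ fails at $\omega$. ∎

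## 4. Proof of Theorem C

We use canonical models, invariance of truth under generated submodels, and three textbook facts (see [6]):

- Every non-theorem of $\mathsf K$ fails in a finite irreflexive tree.
- In finitely many variables there are, up to $\mathsf K$-equivalence, only finitely many formulas of modal depth at most $n$.
- Every consistent logic is valid in a one-point Kripke frame (Makinson [13]).

We write $\mathsf K\oplus\varphi$ for the logic axiomatized by $\varphi$. Subframes may be empty.

### 4.1 Splittings

Call a formula *shallow* if it has the form $\Box^n\bot\to\psi$. For a finite set $P$ of variables, a *$P$-formula* is a formula with variables in $P$. An *atom* is a $\mathsf K$-consistent $P$-formula $\alpha$ such that, for every $P$-formula $\chi$, either $\alpha\to\chi$ or $\alpha\to\neg\chi$ is in $\mathsf K$.

A $P$-formula $\Box^n\bot\wedge\chi$ is equivalent to one of depth at most $n$: replace the subformulas of $\chi$ that lie under $n$ modalities by $\top$. So the Lindenbaum algebra of $\mathsf K$ over $P$ is finite below $\Box^n\bot$. Consequently,
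$$\Box^n\bot\wedge\chi\ \text{ is equivalent to a finite, possibly empty, disjunction of atoms.}\tag{1}$$

The next lemma is a syntactic form of Blok's description of splittings [4]. Its first half is the usual characteristic-formula argument (cf. [10]).

**Lemma 3.** *A logic is a join-splitting if and only if it is axiomatized by shallow formulas.*

*Proof.* By (1), a shallow formula is equivalent to a conjunction of negated atoms. For the "if" direction it therefore suffices to show that $\mathsf K\oplus\neg\alpha$ is a splitting for each atom $\alpha$.

Let $L_1$ be the set of all $\theta$ such that $\alpha\to\Box^m s(\theta)\in\mathsf K$ for every $m\ge0$ and every substitution $s$ of $P$-formulas for all variables. This is a logic, and $\neg\alpha\notin L_1$. Suppose a logic $M$ contains some $\theta\notin L_1$. As $\alpha$ is an atom, $\alpha\to\neg\Box^m s(\theta)\in\mathsf K$ for some $m$ and $s$, and so $\neg\alpha\in M$. Thus $(L_1,\mathsf K\oplus\neg\alpha)$ is a splitting pair.

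Conversely, let $(L_1,L_2)$ be a splitting pair and pick $\psi\in L_2\setminus L_1$. Since $\psi$ fails in a finite tree, $L_2\not\subseteq\mathsf K\oplus\Box^n\bot$ for some $n$. Hence $\Box^n\bot\in L_1$, and so $\Box^n\bot\to\psi$ lies in $L_2\setminus L_1$. By the definition of a splitting pair, any member of $L_2\setminus L_1$ axiomatizes $L_2$. ∎

### 4.2 A layered countermodel

The canonical model of a logic $M$ over a finite set $P$ consists of the maximal $M$-consistent sets of $P$-formulas. Let $U_n$ be the generated subframe formed by the points containing $\Box^n\bot$.

**Lemma 4.** *The Kripke frame $U_n$ validates $M$.*

*Proof.* By (1), each point of $U_n$ contains one of finitely many atoms, and an atom belongs to at most one point. So every subset of $U_n$ is defined by a $P$-formula. A valuation on $U_n$ refuting a theorem of $M$ would thus give a substitution instance of that theorem which is false in the canonical model. This is impossible. ∎

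**Lemma 5.** *Let $\varphi\notin M$ have modal depth at most $d$. There is a Kripke frame $F=U\sqcup T_0\sqcup\dots\sqcup T_d$ such that:*

- *(a) $U$ is a generated subframe validating $M$ and $\Box^d\bot$;*
- *(b) for $i<d$, every point of $T_{i+1}$ sees a point of $T_i$;*
- *(c) under some valuation, $\varphi$ is false at a point of $F$, whatever successors (inside or outside $F$) are given to the points of $T_0$.*

*Proof.* Take the canonical model of $M$ over the set $P$ of variables of $\varphi$, with relation $R$. Put $U=U_d$ and $T_i=\{(w,i):\Diamond^i\top\in w\}$. For each canonical point $w$ and each $i\le d$, let
$$w_i=\begin{cases}(w,i)\in T_i&\text{if }\Diamond^i\top\in w,\\ w\in U&\text{otherwise.}\end{cases}$$
Keep $R$ on $U$, and let $(w,i+1)$ see exactly the points $v_i$ with $wRv$. Then (a) follows from Lemma 4. Also (b) holds, since a point containing $\Diamond^{i+1}\top$ has a successor containing $\Diamond^i\top$.

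Give $w_i$ the valuation of $w$. We claim that $w_i$ and $w$ agree on all $P$-formulas of depth at most $i$, whatever the points of $T_0$ see. This is immediate if $i=0$ or $w_i\in U$. Otherwise it follows by induction on $i$ from the definition of the successors of $w_i$. For (c), choose $w$ with $\varphi\notin w$. Then $\varphi$ is false at $w_d$. ∎

### 4.3 Join-splittings have degree 1

Let $L$ be a join-splitting, so that it has shallow axioms by Lemma 3. Let $L'$ have the same $\mathcal V$-algebras as $L$. Then the two logics have the same Kripke frames.

If an axiom $\Box^n\bot\to\psi$ of $L$ were not in $L'$, it would fail in the frame $U_n$ formed for $L'$ over the variables of $\psi$. That frame validates $L'$ by Lemma 4, and hence validates $L$. This contradiction shows $L\subseteq L'$.

Now let $\varphi\notin L$. Apply Lemma 5 with $M=L$ and make the points of $T_0$ reflexive. The axioms of $L$ hold in $U$ by (a). They hold outside $U$ because, by (b), every $\Box^n\bot$ is false there. So the frame validates $L$, and hence $L'$. It refutes $\varphi$ by (c). Thus $L'\subseteq L$.

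### 4.4 All other consistent logics have degree $2^{\aleph_0}$

Let $L$ be consistent and not a join-splitting. Let $M$ be the logic axiomatized by the shallow theorems of $L$. By Lemma 3 there is some $\varphi\in L\setminus M$. Take $F$ from Lemma 5, with $d\ge1$.

The subframe $U$ validates $\Box^d\bot$, and it validates $\Box^d\bot\to\psi$ for every $\psi\in L$. So it validates $L$. Let $\{e\}$ be a one-point frame for $L$.

**The construction.** Put
$$W=F\sqcup\{e\}\sqcup\{h\}\sqcup\mathbb N\sqcup\{c_0,\dots,c_d\}.$$
Let $I\subseteq\mathbb N$ be infinite with $0\in I$. Keep the edges of $F$ and $\{e\}$, and add the following:

- $h$ sees every point of $W$, including itself;
- every point of $T_0$ sees $h$;
- each number $n$ sees every $m<n$, and sees $h$ if $n\in I$;
- $c_{i+1}$ sees $c_i$ for $i<d$.

For $X\subseteq W$ and $w\ne c_0$, let $w\in\Diamond X$ mean, as usual, that $w$ sees a point of $X$. At $c_0$, define
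$$c_0\in\Diamond X\iff X\cap\mathbb N\text{ is infinite}.$$
Then $\Diamond$ is an operator on the power set of $W$. Call this algebra $A_I$, and let
$$L_I=\{\psi\in L: A_I\text{ validates }\psi\}.$$
We show that the logics $L_I$ have the same $\mathcal V$-algebras as $L$ and are pairwise distinct.

Put $E=U\cup\{e\}$ and $S=W\setminus E$. Then $E$ is a nonempty generated Kripke subframe validating $L$. For every nonempty $X\subseteq W$,
$$S\setminus\{c_d\}\subseteq\Diamond^{d+2}X\qquad\text{and}\qquad S\subseteq\Diamond^{d+3}X.\tag{2}$$
Indeed, $h\in\Diamond^jX$ for all $j\ge1$, and every number and every point of $T_0\cup\dots\cup T_d$ reaches $h$ in at most $d+1$ steps. Also, the infinite set $I$ is contained in $\Diamond^jX$ for all $j\ge2$, so $c_i\in\Diamond^jX$ for all $j\ge i+3$.

**A failing theorem defines two modalities.** For $\psi\in L$, introduce the following abbreviations, which do not depend on $I$:
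$$\sigma=\Diamond^{d+3}\neg\psi,\qquad\kappa=\sigma\wedge\Box^{d+2}\sigma,\qquad\eta=\Diamond\kappa,$$
$$[0]\chi=\Box(\eta\vee\chi),\qquad[1]\chi=\Box^{d+3}(\kappa\to\Box^{d+1}\chi).$$

**Lemma 6.** *Under any valuation in $A_I$ that makes $\psi$ false somewhere:*

- *(i) $\eta$ holds exactly at $h$;*
- *(ii) $[0]\chi$ holds at a number $n$ if and only if $\chi$ holds at all $m<n$;*
- *(iii) at any point where $\psi$ is false, $[1]\chi$ holds if and only if $\chi$ holds at all but finitely many numbers.*

*Proof.* Since $E$ is generated and validates $\psi$, both $\neg\psi$ and $\sigma$ are false throughout $E$. By (2), $\sigma$ defines $S$.

Hence $\kappa$ defines $S\setminus\Diamond^{d+2}E$, which by (2) is contained in $\{c_d\}$. By construction,
$$c_d\in\Diamond^{d+1}Y\iff Y\cap\mathbb N\text{ is infinite}.\tag{3}$$
No number sees a point of $E$, so (3) with $Y=\Diamond E$ gives $c_d\notin\Diamond^{d+2}E$. Thus $\kappa$ defines $\{c_d\}$. Only $h$ sees $c_d$, which gives (i), and (ii) follows.

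By (3), the formula $\kappa\to\Box^{d+1}\chi$ is false somewhere exactly when $\chi$ fails at infinitely many numbers. In that case $[1]\chi$ is false throughout $S$, by (2). Otherwise $[1]\chi$ is true everywhere. This proves (iii). ∎

**$L_I$ and $L$ have the same $\mathcal V$-algebras.** Let $\psi\in L$, and let $p$ be a variable not occurring in $\psi$. The formulas
$$\neg\psi\to[1]\big([0]([0]p\to p)\to p\big),\qquad\qquad\neg\psi\to\neg[1]\bot\tag{4}$$
belong to $L$ because $\psi$ does. They are valid in $A_I$ by Lemmas 2 and 6. So they belong to $L_I$.

Let $B$ be a $\mathcal V$-algebra validating $L_I$. Fix values in $B$ for the variables of $\psi$, and let $a$ be the value of $\neg\psi$. Now $[0]$ and $[1]$ are maps on $B$, composed from $\Box$ and maps of the form $x\mapsto b\to x$. The latter preserve existing meets, because $y\le b\to x$ is equivalent to $y\wedge b\le x$. So $[0]$ and $[1]$ are duals of completely additive operators.

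By Theorem A, the first formula in (4) gives $a\le[1]\bot$. The second gives $a\le\neg[1]\bot$. Hence $a=\bot$, and $B$ validates $\psi$. Thus $B$ validates $L$. Conversely, every algebra validating $L$ validates $L_I\subseteq L$.

**The logics $L_I$ are distinct.** Use the abbreviations above with $\psi=\varphi$, and put
$$\nu_n=[0]^{n+1}\bot\wedge\neg[0]^n\bot,\qquad\theta_n=\neg\varphi\to[1][0](\nu_n\to\Diamond\eta).$$
Each $\theta_n$ belongs to $L$ because $\varphi$ does. By Lemma 5(c), some valuation in $A_I$ makes $\varphi$ false somewhere. Under any such valuation, Lemma 6 shows that $n$ is the only number satisfying $\nu_n$, and that $n$ satisfies $\Diamond\eta$ exactly when $n\in I$.

So $[0](\nu_n\to\Diamond\eta)$ holds at every number if $n\in I$, and fails at every $m>n$ if $n\notin I$. By Lemma 6(iii),
$$\theta_n\in L_I\iff n\in I.$$
There are $2^{\aleph_0}$ choices of $I$, and only $2^{\aleph_0}$ sets of formulas. This completes the proof of Theorem C. ∎

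**Remark.** Each $A_I$ is complete and atomic. So if $L$ is determined by complete atomic algebras (equivalently, by neighborhood frames), then so is every $L_I$. This refinement is sketched in [9, §7.5] using a nonprincipal ultrafilter. Here the cofinite filter at $c_0$ suffices.
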